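\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theor}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title[The singular set in a segregation problem]{The singular set of the free boundary in a segregation problem with Pucci diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

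\begin{document}

\begin{abstract}
We study the free boundary between $d\ge2$ strongly competing populations whose diffusion is given by the Pucci operator. In the plane we determine its structure for all ellipticity constants. No region is left empty, the singular points are isolated, and at each of them $m\ge3$ curves meet at equal angles, with a unique homogeneous profile of explicit degree. In every dimension, the regular part is a $C^{1,\alpha}$ hypersurface separating exactly two populations. When the ellipticity ratio is close to one, we also prove dimension estimates for the singular set in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Gause-Lotka-Volterra equations
\[
\partial_t u_i=d_i\Delta u_i+R_iu_i-a_iu_i^2-\sum_{j\ne i}b_{ij}u_iu_j
\]
govern the densities of species that diffuse in one territory and compete for it. As the rates $b_{ij}$ grow, the species stop overlapping and a free boundary divides the territory. This limit was identified for two species by Dancer, Hilhorst, Mimura and Peletier \cite{DHMP}, and for many species by Conti, Terracini and Verzini \cite{CTV1,CTV2}.

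The basic stationary model is
\[
\Delta u_i^\eps=\frac1\eps\,u_i^\eps\sum_{j\ne i}u_j^\eps\quad\text{in }\Omega\subset\R^n,\qquad i=1,\dots,d.
\]
Caffarelli, Karakhanyan and Lin \cite{CKL} proved that the free boundary of its limit consists of analytic hypersurfaces and a closed singular set of Hausdorff dimension at most $n-2$; see also \cite{CL,TT}. In the plane the singular points are isolated, and the curves meet there at equal angles \cite{CTV2,TT}. The main tool is Almgren's monotonicity formula, which excludes empty regions and makes blow-ups homogeneous.

Quitalo \cite{Q} introduced the fully nonlinear system
\begin{equation}\label{system}
\Mm(u_i^\eps)=\frac1\eps\,u_i^\eps\sum_{j\ne i}u_j^\eps\quad\text{in }\Omega,\qquad i=1,\dots,d,
\end{equation}
where $\Mm$ is the minimal Pucci operator with constants $\lambda\le\Lambda$. She proved existence and H\"older estimates independent of $\eps$. She also showed that the limits as $\eps\to0$ are locally Lipschitz and satisfy
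\begin{equation}\label{limit}
\left\{
\begin{aligned}
&u_i\ge0,\quad u_iu_j=0\ \text{ for }i\ne j &&\text{in }\Omega,\\
&\Mm(u_i)=0&&\text{in }\{u_i>0\},\\
&\Mm\Big(u_i-\sum_{j\ne i}u_j\Big)\le0&&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
For two populations, Caffarelli, Patrizi, Quitalo and Torres \cite{CPQT} then proved that the free boundary is $C^{1,\alpha}$ near the points of linear growth. Casey, Mihaila, Soria-Carro and Torres-Latorre \cite{CMST} recently obtained the parabolic version of that result, and they list the singular set as an open problem. The obstacle is that no Almgren formula is available for \eqref{limit}. Even for the single equation $\Mm(u)=0$, it is not known in dimension $n\ge3$ whether a nonzero solution can vanish on an open set; see Armstrong and Silvestre \cite{AS}.

The aim of this paper is to describe the singular set of \eqref{limit}. In the plane, which is the natural dimension of the ecological model, we solve the problem for any number of populations and any ellipticity constants. The picture is the same as for the Laplacian, except that the degrees of vanishing depend on $\Lambda/\lambda$. In higher dimensions we treat the regular part in general, and we estimate the singular set when $\Lambda/\lambda$ is close to one. The size of the singular set for $n\ge3$ and arbitrary ellipticity constants is not settled here.

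In the plane we replace Almgren's formula by three arguments. First, the Hopf differential $(\partial_z\sum u_i)^2$, which is holomorphic in the linear case, turns out to be quasiregular across the whole free boundary. This extends the theory of Bers and Nirenberg \cite{BN} to \eqref{limit}, and it gives unique continuation. Second, we compare a solution with its own reflections and dilations and count sign changes. This produces one homogeneous blow-up. The use of reflections is borrowed from the work of Chen and Matano \cite{CM} on parabolic equations on the circle. Third, we compare the solution with a loop of homogeneous solutions, and a winding number argument shows that the blow-up is unique. The homogeneous solutions in a planar sector were computed by Leoni \cite{Leo}.

The rest of the paper has the following plan. Section \ref{sec:main} states the results and collects the known facts that we use. Section \ref{sec:reg} treats the regular set in any dimension. Sections \ref{sec:ucp} and \ref{sec:sing} contain the planar theory, and Section \ref{sec:high} contains the estimates in higher dimensions. Three auxiliary results are proved in the appendices.

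\section{Main results. Background and definitions}\label{sec:main}

Let $n\ge2$, $d\ge2$ and $0<\lambda\le\Lambda$. We write
\[
\Mm(u)=\inf_{\lambda I\le A\le\Lambda I}\tr(AD^2u),\qquad \Mp(u)=-\Mm(-u),
\]
and we understand equations in the viscosity sense. A constant is \emph{universal} if it depends only on $n$, $d$ and an upper bound for $\Lambda/\lambda$.

\begin{definition}
A \emph{segregated state} in an open set $\Omega\subset\R^n$ is a continuous solution $\uu=(u_1,\dots,u_d)$ of \eqref{limit}. We set
\[
U=\sum_iu_i,\qquad \hat u_i=u_i-\sum_{j\ne i}u_j,\qquad Z=\{U=0\}.
\]
The \emph{free boundary} is $\Omega\cap\partial Z$. We say that $U$ \emph{vanishes to order at most $N$} at $x\in Z$ if
\[
\limsup_{r\to0}\,r^{-N}\sup_{B_r(x)}U>0 .
\]
The \emph{regular set} $\Reg$ consists of the points of $Z$ where $U$ vanishes to order at most one. The \emph{singular set} is $\Sigma=Z\setminus\Reg$.
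\end{definition}

Every limit of solutions of \eqref{system} is a segregated state \cite{Q}. Note that $\Sigma$ contains any open set on which all the populations vanish.

\begin{theor}[Regular set]\label{thm:reg}
Let $\uu$ be a segregated state in $\Omega\subset\R^n$. Then $\Reg$ is relatively open in $Z$ and dense in the free boundary. Near each point of $\Reg$ only two components $u_i,u_j$ are present, and $u_i-u_j$ is a $C^{1,\alpha}$ function with nonvanishing gradient, with $\alpha$ universal. Moreover, $|\nabla U|$ extends from $\{U>0\}$ to a continuous function in $\Omega$ that vanishes on $\Sigma$.
\end{theor}

For $d=2$ this is essentially the result of \cite{CPQT}.

\begin{theor}[Unique continuation in the plane]\label{thm:ucp}
Let $\uu\not\equiv0$ be a segregated state in a connected open set $\Omega\subset\R^2$. Then $\Sigma$ has no accumulation point in $\Omega$. In particular, $Z$ has empty interior.
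\end{theor}

To describe the singular points, let
\[
\kappa=\frac{\Lambda-\lambda}{\Lambda+\lambda},\qquad s_0=\arccos(-\kappa),\qquad P_\gamma(s)=2(1+\kappa\cos s)+(\gamma-2)(1-\kappa^2),
\]
and, for $\gamma\ge1$,
\[
\Theta(\gamma)=2\int_0^{s_0}\frac{1+\kappa\cos s}{P_\gamma(s)}\,ds .
\]
The function $\Theta$ decreases strictly from $\pi$ to $0$ (Appendix \ref{app:hom}). Hence, for each integer $m\ge3$, there is a unique $\gamma_m>1$ with $\Theta(\gamma_m)=2\pi/m$. For $\gamma>1$ we define a function $\phi^\gamma$ on $|\theta|\le\Theta(\gamma)/2$ by
\begin{equation}\label{profile}
\theta=\int_0^s\frac{1+\kappa\cos t}{P_\gamma(t)}\,dt,\qquad \phi^\gamma(\theta)=P_\gamma(s)^{\frac\gamma2-1}(\kappa+\cos s),\qquad |s|\le s_0 ,
\end{equation}
and we extend it to $\R$ by the rule $\phi^\gamma(\theta+\Theta(\gamma))=-\phi^\gamma(\theta)$.

\begin{theor}[Singular points in the plane]\label{thm:sing}
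Let $\uu$ be as in Theorem \ref{thm:ucp} and let $x_0\in\Sigma$. There are an integer $m\ge3$ and numbers $a>0$ and $\theta_0$ such that, uniformly in $\theta$,
\[
U(x_0+re^{i\theta})=a\,r^{\gamma_m}\,|\phi^{\gamma_m}(\theta-\theta_0)|+o(r^{\gamma_m})\qquad\text{as }r\to0 .
\]
Near $x_0$ the free boundary consists of exactly $m$ arcs. They are $C^1$ up to $x_0$, where they meet at equal angles $2\pi/m$. Adjacent sectors are occupied by different populations.
\end{theor}

For the Laplacian, $\gamma_m=m/2$. For $\Lambda=3\lambda$ one finds $\gamma_3=2$, so a triple junction is then quadratic. Every $m\ge3$ occurs if $d\ge3$, and every even $m\ge4$ occurs if $d=2$ (Remark \ref{rem:occur}).

\begin{theor}[Higher dimensions]\label{thm:high}
Let $n\ge3$ and $\eta>0$.
\begin{enumerate}
\item For every $N\ge1$ there is $\delta=\delta(n,d,N,\eta)>0$ with the following property. If $\Lambda\le(1+\delta)\lambda$, then for every segregated state the singular points at which $U$ vanishes to order at most $N$ form a set of Hausdorff dimension at most $n-2+\eta$.
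\item Assume that $n=3$ or that $d=2$. For every $M\ge1$ there are $N=N(n,d,M)$ and $\delta=\delta(n,d,M,\eta)>0$ with the following property. Let $\Lambda\le(1+\delta)\lambda$, and let $\uu\not\equiv0$ be a bounded segregated state in $B_6$ with $\sup_{B_6}U\le M\sup_{B_1}U$. Then $U$ vanishes to order at most $N$ at every point of $Z\cap B_1$, and
\[
\dim_{\mathcal H}(\Sigma\cap B_1)\le n-2+\eta .
\]
\end{enumerate}
\end{theor}

\subsection{Background}

Segregated states are preserved by rigid motions, dilations and multiplication by positive constants. They are also preserved by locally uniform limits, along which the ellipticity constants may converge as well. A test function that touches $u_i$ from above at a zero has nonnegative Hessian. Hence $\Mm(u_i)\ge0$ in all of $\Omega$, and each $u_i$ is subharmonic.

We use freely the Harnack and weak Harnack inequalities, the Hopf lemma and the Evans-Krylov theorem; see \cite{CC,GT}. We also need the following four results. The first is the Alt-Caffarelli-Friedman formula \cite{ACF}, with its case of equality \cite[Chapter 2]{PSU}.

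\begin{prop}\label{acf}
Let $f,g\ge0$ be continuous and subharmonic in $B_R(z)$, with $fg=0$ and $f(z)=g(z)=0$. Then
\[
J(r)=\frac1{r^4}\int_{B_r(z)}\frac{|\nabla f|^2}{|x-z|^{n-2}}\,dx\int_{B_r(z)}\frac{|\nabla g|^2}{|x-z|^{n-2}}\,dx
\]
is nondecreasing, and $J(R/2)\le C_nR^{-4}\sup f^2\sup g^2$. If $R=\infty$ and $J$ is a positive constant, then $f=a((x-z)\cdot e)^+$ and $g=b((x-z)\cdot e)^-$ for some $a,b>0$ and some unit vector $e$.
\end{prop}

For $z\in Z$, we denote by $J_i(z,r)$ this quantity for the pair $f=u_i$, $g=U-u_i$.

The second result is the estimate for flat transmission problems of De Silva, Ferrari and Salsa \cite{DFS}; see also \cite[Section 4]{SS}.

\begin{prop}\label{flat}
Let $v$ be continuous in $B_{3/4}$, with $|v|\le1$. Assume that $\Mm(v)=0$ in $\{x_n>0\}$, that $\Mp(v)=0$ in $\{x_n<0\}$, and that $\Mm(v)\le0\le\Mp(v)$ in $B_{3/4}$. Then there is a vector $q$ such that
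\[
|q|\le C,\qquad |v(x)-v(0)-q\cdot x|\le C|x|^{1+\alpha_0},
\]
with $C$ and $\alpha_0>0$ universal.
\end{prop}

The references assume that the two normal derivatives agree on $\{x_n=0\}$ in the viscosity sense, and our inequalities imply this. Indeed, suppose that $Q(x')+p^+x_n^+-p^-x_n^-$ touches $v$ from below on the hyperplane, with $Q$ quadratic and $p^+>p^-$. Then so does $Q(x')+\frac12(p^++p^-)x_n+Ax_n^2$ for every $A$, which contradicts $\Mm(v)\le0$. Touching from above is similar.

Next, write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$ in the plane. A continuous map $f\in W^{1,2}_{\rm loc}$ with values in $\C$ is \emph{quasiregular} if $|\bar\partial f|\le\kappa|\partial f|$ almost everywhere. Put $K=\frac{1+\kappa}{1-\kappa}$. The following facts are in \cite[Chapters 3 and 5]{AIM}.

\begin{prop}\label{qr}
Let $\mu$ be measurable, with $|\mu|\le\kappa$. There is a quasiregular homeomorphism $\chi$ of $\C$ with $\bar\partial\chi=\mu\,\partial\chi$, and it satisfies
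\[
\frac{|\chi(y)-\chi(z)|}{|\chi(x)-\chi(z)|}\le C\max\big(t^K,t^{1/K}\big),\qquad t=\frac{|y-z|}{|x-z|}.
\]
If $f$ is quasiregular in an open set and $\bar\partial f=\mu\,\partial f$ there, then $f\circ\chi^{-1}$ is holomorphic. In particular, a quasiregular map on a connected open set either vanishes identically or has isolated zeros. A locally bounded family of quasiregular maps is equicontinuous and bounded in $W^{1,2}_{\rm loc}$.
\end{prop}

Finally, we call a segregated state \emph{harmonic} if $\lambda=\Lambda$. For these states Almgren's formula holds; see \cite{CKL} and \cite[Sections 2 and 8]{TT}. It is used only for Theorem \ref{thm:high}.

\begin{prop}\label{almgren}
Let $\uu\not\equiv0$ be a harmonic state in $B_R(x)$. Then $h(r)=\fint_{\partial B_r(x)}U^2$ is positive, and $\log h$ is a convex function of $\log r$. If this function is affine for $0<r<R$, then $\uu$ is homogeneous about $x$.
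\end{prop}

\section{The regular set (Theorem \ref{thm:reg})}\label{sec:reg}

\subsection{Some lemmas}

The Lipschitz bound in the first lemma is due to Quitalo \cite{Q}. We include a proof because we need the first assertion as well.

\begin{lemma}\label{lip}
Suppose that $B_\rho(y)\subset\{u_i>0\}$ and $z\in Z\cap\partial B_\rho(y)$. Then $z\in\Reg$ and
\[
u_i(y)\le C\rho\,J_i(z,0^+)^{1/4}.
\]
Moreover, for every ball $B_r(x)\subset\Omega$,
\begin{equation}\label{lipest}
\|\nabla U\|_{L^\infty(B_{r/2}(x))}\le\frac Cr\sup_{B_r(x)}U .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=u_i(y)/\rho$. The Harnack inequality and the Hopf barrier give $u_i\ge cb\dist(\cdot,\partial B_\rho(y))$ in $B_\rho(y)$. In particular, $z\in\Reg$.

Let $v=U-u_i$ and $s(r)=\sup_{B_r(z)}v$, for small $r$. The function $\hat u_i+s(r)$ is a nonnegative supersolution in $B_r(z)$. It equals $s(r)$ at $z$, and it is at least $cbr$ on a ball of radius $r/8$ inside $B_{r/2}(z)\cap B_\rho(y)$. The weak Harnack inequality gives $s(r)\ge cbr$.

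Hence there are arbitrarily small $r$ with $s(2r)\le4s(r)$, since otherwise $s(r)=O(r^2)$. For such $r$, the mean value inequality shows that $\fint_{B_{2r}(z)}v^2\ge cb^2r^2$ and that $v>0$ on a fixed fraction of $B_{2r}(z)$. So each of $u_i$ and $v$ vanishes on a fixed fraction of $B_{2r}(z)$, and each has mean square at least $cb^2r^2$ there. The Poincar\'e inequality gives $J_i(z,2r)\ge cb^4$. Letting $r\to0$ proves the first assertion.

For \eqref{lipest}, assume that $B_r(x)=B_1$ and $U\le1$. Let $y\in B_{1/2}$ with $u_i(y)>0$, and let $\rho=\min(\dist(y,Z),1/8)$. If $\rho=1/8$, then $u_i(y)\le8\rho$. If $\rho<1/8$, then $u_i(y)\le C\rho$ by the first assertion and Proposition \ref{acf}. In both cases the Harnack inequality and the interior gradient estimate give $|\nabla u_i(y)|\le C$.
\end{proof}

\begin{lemma}\label{twoplane}
Let $x\in\Reg$. After relabeling the components, there are $r_k\to0$ and $p\ne0$ such that, locally uniformly in $y$,
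\[
\uu(x+r_ky)/r_k\to\big((p\cdot y)^+,(p\cdot y)^-,0,\dots,0\big).
\]
\end{lemma}

\begin{proof}
By \eqref{lipest} and the definition of $\Reg$, some sequence of such rescalings converges to a nonzero Lipschitz state $\uu^0$ in $\R^n$ that vanishes at the origin. By Lemma \ref{lip}, $\uu^0$ satisfies $J_i(z,0^+)>0$ for some $i$ and $z$. Since $\uu^0$ is Lipschitz, $J_i(z,R)$ has a finite positive limit as $R\to\infty$.

Let $\uu^1$ be a limit of $\uu^0(z+R_ky)/R_k$ with $R_k\to\infty$. It is also the limit of $\uu^0(R_ky)/R_k$. By a diagonal argument, it is a limit of rescalings of $\uu$ at $x$.

If uniformly Lipschitz subharmonic functions $f_k$ converge locally uniformly to $f$, then $\nabla f_k\to\nabla f$ in $L^2_{\rm loc}$. To see this, test the locally bounded measures $\Delta(f_k-f)$ with a cutoff of $f_k-f$. It follows that $J_i(0,\cdot)$ is a positive constant for $\uu^1$. By Proposition \ref{acf}, $u^1_i=a(y\cdot e)^+$ and $U^1-u_i^1=b(y\cdot e)^-$. A half space is connected, so the second function is a single component $u^1_j$. Finally, $a=b$ because neither of the supersolutions $\hat u^1_i$ and $\hat u^1_j$ can have a convex kink.
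\end{proof}

In the rest of this section, $w=u_1-u_2$ and $S=\sum_{j\ge3}u_j$. For $z\in Z$ and $p\ne0$, we say that $\uu$ is \emph{$\eps$-flat in $B_r(z)$ with slope $p$} if
\[
|w(x)-p\cdot(x-z)|+S(x)\le\eps|p|r\qquad\text{in }B_r(z).
\]
The next lemma follows the method of De Silva \cite{DS}. Including $S$ in the flatness takes the place of the clean-up lemma of \cite{CL,CKL}.

\begin{lemma}\label{improve}
There are universal constants $\eps_0,\vartheta\in(0,1/2)$ and $C$ such that the following holds. If $\uu$ is $\eps$-flat in $B_r(z)$ with slope $p$, and $\eps\le\eps_0$, then $\uu$ is $\frac\eps2$-flat in $B_{\vartheta r}(z)$ with a slope $p'$ satisfying $|p'-p|\le C\eps|p|$.
\end{lemma}

\begin{proof}
Normalize $z=0$, $r=1$, $p=e_n$ and $\lambda=1$. With the constants of Proposition \ref{flat}, fix $\vartheta$ so that $C\vartheta^{\alpha_0}\le1/8$. Suppose that the conclusion fails for a sequence of states with $\eps_k\to0$. We may assume that their ellipticity constants converge.

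The function $S_k$ is subharmonic, is at most $\eps_k$, and vanishes where $|x_n|>\eps_k$. The mean value inequality gives $S_k\le C\eps_k^2$ in $B_{3/4}$. Put $v_k=(w_k-x_n)/\eps_k$, so that $|v_k|\le1$ and $v_k(0)=0$. The inequalities for $\hat u_1$ and $\hat u_2$ read
\[
\Mm(v_k-S_k/\eps_k)\le0\le\Mp(v_k+S_k/\eps_k).
\]
Thus, in any ball $B_s(x)\subset B_{3/4}$, both $v_k-\inf v_k$ and $\sup v_k-v_k$ are within $C\eps_k$ of nonnegative supersolutions. One of them is at least half of the oscillation on half of $B_{s/2}(x)$. The weak Harnack inequality gives
\[
\osc_{B_{s/2}(x)}v_k\le(1-c)\osc_{B_s(x)}v_k+C\eps_k .
\]
Hence a subsequence converges locally uniformly in $B_{3/4}$ to a function $v$ with $\Mm(v)\le0\le\Mp(v)$.

We also have $\Mm(v_k)=0$ in $\{x_n>\eps_k\}$ and $\Mp(v_k)=0$ in $\{x_n<-\eps_k\}$. So Proposition \ref{flat} applies to $v$. For large $k$ we obtain
\[
|w_k-(e_n+\eps_kq)\cdot x|+S_k\le\eps_k\vartheta/4\quad\text{in }B_\vartheta,
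\]
which is a contradiction.
\end{proof}

\begin{prop}\label{epsreg}
There is a universal $\eps_1>0$ such that, if $\uu$ is $\eps_1$-flat in $B_r(z)$ with slope $p$, then in $B_{r/8}(z)$ we have $S=0$, $w\in C^{1,\alpha}$ and $|\nabla w-p|\le|p|/2$.
\end{prop}

\begin{proof}
Normalize as before. For each $\zeta\in Z\cap B_{1/2}$, the state is $4\eps_1$-flat in $B_{1/2}(\zeta)$. Iterating Lemma \ref{improve}, we find a vector $p(\zeta)$ with $|p(\zeta)-e_n|\le C\eps_1$ and
\begin{equation}\label{pointwise}
|w(x)-p(\zeta)\cdot(x-\zeta)|+S(x)\le C\eps_1|x-\zeta|^{1+\alpha}\quad\text{in }B_{1/2}(\zeta).
\end{equation}
Let $y\in B_{1/4}\setminus Z$, let $\zeta\in Z\cap B_{1/2}$ be a nearest zero, and let $\rho=|y-\zeta|$. If $S(y)>0$, the Hopf lemma shows that $S$ grows linearly from $\zeta$, contrary to \eqref{pointwise}. So $S=0$ in $B_{1/4}$.

For $y\in B_{1/8}$, the function $w-p(\zeta)\cdot(x-\zeta)$ solves a Pucci equation in $B_\rho(y)$ and is bounded there by $C\eps_1\rho^{1+\alpha}$. Interior estimates give
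\[
|\nabla w-p(\zeta)|\le C\eps_1\rho^\alpha\quad\text{in }B_{\rho/2}(y),\qquad [\nabla w]_{C^\alpha(B_{\rho/2}(y))}\le C\eps_1 .
\]
Also, \eqref{pointwise} implies $|p(\zeta)-p(\zeta')|\le C\eps_1|\zeta-\zeta'|^\alpha$. These bounds together prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

\begin{proof}
Let $x\in\Reg$. By Lemma \ref{twoplane}, $\uu$ is $\eps_1$-flat in some ball centered at $x$, after relabeling. Proposition \ref{epsreg} gives the local description and shows that $\Reg$ is open in $Z$. The points touched by a ball contained in $\{U>0\}$ are dense in the free boundary, and they are regular by Lemma \ref{lip}.

Near a regular point, $|\nabla U|$ extends continuously as $|\nabla(u_i-u_j)|$. At $x\in\Sigma$ we have $\sup_{B_r(x)}U=o(r)$, so \eqref{lipest} shows that $|\nabla U|$ tends to zero at $x$.
\end{proof}

\begin{remark}\label{closed}
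Suppose that states $\uu^k$, with $\Lambda_k/\lambda_k$ bounded, converge locally uniformly to $\uu$, and that singular points $x_k$ of $\uu^k$ converge to an interior point $x$. Then $x$ is singular for $\uu$. Otherwise $\uu$ would be $\frac{\eps_1}2$-flat in a ball centered at $x$, and Proposition \ref{epsreg} would make $x_k$ regular for large $k$.
\end{remark}

\section{Unique continuation in the plane (Theorem \ref{thm:ucp})}\label{sec:ucp}

For a symmetric $2\times2$ matrix $M$, let
\[
[M]=\big((M_{11}-M_{22})^2+4M_{12}^2\big)^{1/2}
\]
be the difference of its eigenvalues. This is a seminorm. The Pucci operator $\Mm$ vanishes on $M$ exactly when $\tr M=\kappa[M]$. Since $4\bar\partial\partial w=\Delta w$ and $4|\partial^2w|=[D^2w]$, for $w\in C^1\cap W^{2,2}_{\rm loc}$ we have
\begin{equation}\label{qrgrad}
|\Delta w|\le\kappa[D^2w]\ \text{ a.e.}\quad\Longleftrightarrow\quad \partial w\ \text{ is quasiregular}.
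\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Near each point of $\Omega\setminus\Sigma$ there is a $C^1$ function $w$ with $|w|=U$, and it is unique up to sign. It is $\pm U$ where $U>0$, and $\pm(u_i-u_j)$ near a regular point. It satisfies $\Mm(w)\le0\le\Mp(w)$, so $w\in W^{2,2}_{\rm loc}$ by Lemma \ref{w22}. Off its zero set, which has measure zero, $w$ is $C^2$ and
\begin{equation}\label{twophase}
\Delta w=\kappa\sgn(w)\,[D^2w].
\end{equation}
By \eqref{qrgrad}, $\partial w$ is quasiregular, and so is its square.

The square does not depend on the choice of sign. Hence we may define
\[
\Phi=(\partial w)^2\ \text{ in }\Omega\setminus\Sigma,\qquad \Phi=0\ \text{ on }\Sigma .
\]
By Theorem \ref{thm:reg}, $\Phi$ is continuous in $\Omega$. It is quasiregular in the open set $\{\Phi\ne0\}$. Let $\mu=\bar\partial\Phi/\partial\Phi$ at the points of this set where $\partial\Phi\ne0$, and let $\mu=0$ elsewhere. Take $\chi$ as in Proposition \ref{qr}.

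Then $h=\Phi\circ\chi^{-1}$ is continuous in $\chi(\Omega)$ and holomorphic wherever it does not vanish. By Rad\'o's theorem, $h$ is holomorphic in all of $\chi(\Omega)$. Thus
\begin{equation}\label{stoilow}
\Phi=h\circ\chi,\qquad h\ \text{ holomorphic}.
\end{equation}
If $h\equiv0$, then $U$ is a positive constant and $\Sigma$ is empty. Otherwise the zeros of $\Phi$ do not accumulate in $\Omega$, and they include $\Sigma$.
\end{proof}

\section{Singular points in the plane (Theorem \ref{thm:sing})}\label{sec:sing}

The function $w$ may change sign when it is continued around a singular point. For $0<R\le\infty$ we therefore work on the double cover of the punctured disc,
\[
X_R=\{(r,\theta):0<r<R,\ \theta\in\R/4\pi\mathbb Z\},
\]
with its Euclidean metric. Adding a point $o$ at $r=0$ turns $X_R$ into a topological disc.

\begin{definition}
A \emph{signed solution} on $X_R$ is a function $w\in C^1\cap W^{2,2}_{\rm loc}$ such that $\nabla w\ne0$ everywhere, $w\to0$ as $r\to0$, and $w$ is a $C^2$ solution of \eqref{twophase} off its zero set. We set $w(o)=0$.
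\end{definition}

Rotations, reflections, dilations and nonzero multiples of signed solutions are signed solutions.

\subsection{Some lemmas}

We begin with three properties of the difference of two solutions.

\begin{lemma}\label{diff}
Let $w_1,w_2$ be signed solutions on $X_R$, and let $v=w_1-w_2$.
\begin{enumerate}
\item Let $Q$ be a closed disc $\{r\le\rho\}\cup\{o\}$ or a closed annulus $\{\rho'\le r\le\rho\}$, with $\rho<R$. On each component of $Q\cap\{v\ne0\}$, the maximum of $|v|$ is attained at a point of $\partial Q$.
\item If $v$ and $\nabla v$ vanish on a segment on which $w_1\ne0$, then $v\equiv0$.
\item If $v\not\equiv0$, then $v$ has finitely many zeros on some circle $\{r=\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\{v>0\}$ we have $\sgn w_1\ge\sgn w_2$. Hence, almost everywhere in this set,
\[
\Delta v\ge\kappa\sgn(w_2)\big([D^2w_1]-[D^2w_2]\big)\ge-\kappa[D^2v].
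\]
So $v$ is a $W^{2,2}$ subsolution of a uniformly elliptic linear equation there, and the strong maximum principle applies \cite[Theorem 9.6]{GT}. The same holds for $-v$ in $\{v<0\}$. This proves (1).

For the other two statements, note that \eqref{twophase} and \eqref{qrgrad} give the following fact:
\begin{equation}\label{samesign}
\partial v\ \text{ is quasiregular in any open set in which }\sgn w_1=\sgn w_2 .
\end{equation}

(2) By \eqref{samesign}, $v$ vanishes near the segment. Let $O$ be the interior of $\{v=0\}$ and let $x\in\overline O\cap X_R$. Then $v(x)=0$ and $\nabla v(x)=0$. We show that $x\in O$, which proves (2). If $w_1(x)\ne0$, this follows from \eqref{samesign}.

Suppose that $w_1(x)=0$. In a small rectangle centered at $x$, the zero sets of $w_1$ and $w_2$ are graphs over their common tangent line. The rectangle contains a point of $O$ where $w_1=w_2\ne0$; say this value is positive. The part of the rectangle where $w_1>0$ and $w_2>0$ is connected, so $v$ vanishes there by \eqref{samesign}. On the upper of the two graphs one of $w_1,w_2$ vanishes, hence both do. So the graphs coincide, and \eqref{samesign} applies in the whole rectangle.

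(3) The set $\Gamma=\{w_1=0\}$ is a one-dimensional $C^1$ manifold. Let $E$ be the boundary of $\Gamma\cap\{v=0\}$ relative to $\Gamma$. It is closed and nowhere dense in $\Gamma$. The critical values of $r|_\Gamma$ form a closed null set, and elsewhere $r|_\Gamma$ is a local diffeomorphism. Therefore $r(E)$ is closed and meager in $(0,R)$. Fix an open annulus that does not meet $E$.

Let $x$ be a point of this annulus with $v(x)=0$ and $\nabla v(x)=0$. Either $w_1(x)\ne0$, or $v$ vanishes on $\Gamma$ near $x$. In the second case $w_1$ and $w_2$ have the same zero set near $x$ and the same gradient at $x$. In both cases $\sgn w_1=\sgn w_2$ near $x$. By \eqref{samesign} and (2), $x$ is an isolated zero of $\nabla v$.

So, apart from a countable set, $\{v=0\}$ is a $C^1$ curve in the annulus, along which $\nabla v\ne0$. By Sard's theorem, almost every circle in the annulus meets $\{v=0\}$ only transversally.
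\end{proof}

We shall use the following topological fact. If four distinct points occur in the order $a,b,a',b'$ on the boundary of a closed disc, then every path in the disc from $a$ to $a'$ meets every path from $b$ to $b'$. We say that a function of $r$ \emph{eventually has one sign} if it is nonnegative for all small $r$ or nonpositive for all small $r$.

\begin{lemma}\label{axis}
Let $v$ be as in Lemma \ref{diff}. If $v$ is even about the ray $\theta=\beta$, then $v(r,\beta)$ eventually has one sign. If $v$ is odd about this ray, then $\partial_\theta v(r,\beta)$ eventually has one sign.
\end{lemma}

\begin{proof}
We may assume that $\beta=0$ and $v\not\equiv0$. Take $\rho$ as in Lemma \ref{diff}(3), and consider the closed topological disc
\[
Q^+=\{r\le\rho,\ 0\le\theta\le2\pi\}\cup\{o\}.
\]
If the lemma fails, there are radii $\rho>r_1>r_2>\cdots$ at which the function in question is nonzero, with alternating signs.

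Suppose that $v$ is even. By Lemma \ref{diff}(1), the point $(r_j,0)$ is joined to the circle $\{r=\rho\}$ by a path in $\{v\ne0\}$. We fold this path into $Q^+$ by the reflection $\theta\mapsto-\theta$.

Suppose that $v$ is odd. We first follow a short arc $\{r_j\}\times[0,\eps]$, on which $v$ has the sign of $\partial_\theta v(r_j,0)$ except at the initial point. We then continue to $\{r=\rho\}$ within $\{v\ne0\}$. This path stays in $Q^+$, because $v$ vanishes on the rays $\theta=0$ and $\theta=2\pi$.

In both cases we obtain paths in $Q^+$ from $(r_j,0)$ to points $(\rho,\theta_j)$. Consecutive paths carry opposite signs of $v$, so they are disjoint. The topological fact above forces $\theta_j<\theta_{j+1}$. Hence $v$ changes sign infinitely often on $\{r=\rho\}$, a contradiction.
\end{proof}

Now let $w$ be a signed solution for which there are positive constants $C,a_1,a_2$ such that
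\begin{equation}\label{tame}
C^{-1}t^{a_2}\le\frac{|\nabla w(y)|}{|\nabla w(x)|}\le Ct^{a_1}\qquad\text{whenever }\ t=\frac{r(y)}{r(x)}\le1 .
\end{equation}
The rescalings
\[
w_\rho(r,\theta)=\frac{w(\rho r,\theta)}{\rho\,|\nabla w(\rho,0)|}
\]
also satisfy \eqref{tame}. Their gradients are locally bounded above and below, and $|w_\rho|\le Cr^{1+a_1}$ for $r\le1$. By \eqref{qrgrad} and Proposition \ref{qr}, as $\rho\to0$ they are precompact in $C^1_{\rm loc}(X_\infty)$ and bounded in $W^{2,2}_{\rm loc}$.

We call their limits \emph{blow-ups}. By the stability of viscosity solutions and the Evans-Krylov theorem, a blow-up is a signed solution on $X_\infty$, and it satisfies \eqref{tame}. Since $(w_\rho)_\sigma=w_{\rho\sigma}$, a blow-up of a blow-up is a blow-up.

\begin{lemma}\label{homog}
If a signed solution $w$ satisfies \eqref{tame}, then one of its blow-ups has the form $r^\gamma\psi(\theta)$, with $\gamma>1$.
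\end{lemma}

\begin{proof}
\underline{First step: every blow-up $W$ has an axis of symmetry.}
For each $\beta$, apply Lemma \ref{axis} to $w(r,\theta)-w(r,2\beta-\theta)$. It shows that $\partial_\theta w(r,\beta)$ eventually has one sign. Hence $\partial_\theta W(\cdot,\beta)$ does not change sign on $(0,\infty)$. In other words, the closed sets
\[
A^\pm=\{\beta\in\R:\ \pm\partial_\theta W(r,\beta)\ge0\ \text{ for all }r>0\}
\]
cover $\R$. If one of them is all of $\R$, then $\partial_\theta W\equiv0$ by periodicity. Otherwise both are nonempty, and they intersect because $\R$ is connected.

In either case there is $\beta$ with $\partial_\theta W(\cdot,\beta)\equiv0$. Along this ray $\partial_rW\ne0$ and $W\to0$ as $r\to0$, so $W\ne0$ on the ray. The function $W(r,\theta)-W(r,2\beta-\theta)$ vanishes on the ray together with its gradient. By Lemma \ref{diff}(2), $W$ is even about $\theta=\beta$.

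\underline{Second step: every blow-up $W'$ of $W$ is homogeneous.}
Fix $\tau\in(0,1)$. For each $s>0$, the function $W(\tau r,\theta)-sW(r,\theta)$ is even about $\theta=\beta$. By Lemma \ref{axis}, the difference
\[
\frac{W(\tau r,\beta)}{W(r,\beta)}-s
\]
eventually has one sign. Since $s$ is arbitrary, the quotient has a limit $q_\tau\in[0,\infty]$ as $r\to0$.

The function $W'$ is even about $\theta=\beta$, so it does not vanish on this ray, by the argument above. It follows that $0<q_\tau<\infty$ and $W'(\tau r,\beta)=q_\tau W'(r,\beta)$ for all $r$. Thus $W'(\tau r,\theta)-q_\tau W'(r,\theta)$ vanishes on the ray together with its gradient. By Lemma \ref{diff}(2), it vanishes identically.

The factor $q_\tau$ is therefore continuous and multiplicative in $\tau$. So $q_\tau=\tau^\gamma$, and \eqref{tame} gives $\gamma\ge1+a_1$.
\end{proof}

For the last lemma, fix $m\ge3$ and $\gamma=\gamma_m$. By Lemma \ref{ode}(3), for each $c\in\C\setminus\{0\}$ there is exactly one function $\phi_c$ of the form $a\phi^\gamma(\cdot-\theta_0)$, with $a>0$, such that
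\[
\phi_c(0)-i\phi_c'(0)=c .
\]
Set $\phi_0=0$ and $Y_c=r^\gamma\phi_c(\theta)$. The map $c\mapsto\phi_c$ is continuous into $C^1$ and positively homogeneous. For $c\ne0$, $Y_c$ is a signed solution.

Lemma \ref{ode}(3) also shows that two different members of this family never have the same value and derivative at a point. So, for $c\ne c'$, the zeros of $\phi_c-\phi_{c'}$ are simple. Their number is then constant on the connected set $\{c\ne c'\}$. Taking $c'=0$, we find that
\begin{equation}\label{count}
\phi_c-\phi_{c'}\ \text{ has exactly $2m$ zeros in }\R/4\pi\mathbb Z,\text{ all simple}.
\end{equation}

\begin{lemma}\label{trap}
Let $w$ be a signed solution. Suppose that there are $\rho_k\downarrow0$ and $c_k\ne0$ such that
\[
\eps_k:=\max_{r=\rho_k}\frac{|w-Y_{c_k}|+r|\nabla(w-Y_{c_k})|}{|c_k|\,r^\gamma}\to0 .
\]
Let $0<\delta<1/10$. Then, for all large $k$ and every point $x$ with $r(x)<\rho_k$, there is $c$ such that
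\[
|c-c_k|\le8\delta|c_k|\qquad\text{and}\qquad w(x)=Y_c(x).
\]
\end{lemma}

\begin{proof}
Write $v_c=w-Y_c$. Call a circle $\{r=\rho\}$ \emph{good} for $c$ if the following two conditions hold:
\begin{itemize}
\item[-] the restriction of $v_c$ to the circle has exactly $2m$ zeros, all simple;
\item[-] on each of the $2m$ arcs between these zeros, $\partial_r|v_c|>0$ at every point where $|v_c|$ is maximal.
\end{itemize}
The functions $\phi_b-\phi_{b'}$ with $\max(|b|,|b'|)=1$ and $|b-b'|\ge\delta$ form a compact subset of $C^1$, and they satisfy \eqref{count}. Since $\eps_k\to0$, there is $k_0$ such that, for $k\ge k_0$,
\begin{equation}\label{good}
\{r=\rho_k\}\ \text{ is good for every $c$ with }\ |c-c_k|\ge\delta\max(|c|,|c_k|).
\end{equation}
We also take $k_0$ so large that $\eps_k<\delta/2$ for $k\ge k_0$.

Fix $k\ge k_0$ and a point $x$ with $r(x)<\rho_k$. Choose $l>k$ with $\rho_l<r(x)$, and let $Q=\{\rho_l\le r\le\rho_k\}$.

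\underline{First step: a loop of parameters.}
Consider the two loops $|c-c_k|=2\delta|c_k|$ and $|c-c_k|=8\delta|c_k|$. By \eqref{good}, the outer circle of $Q$ is good for every $c$ on either loop. If the inner circle is not good for such a $c$, then $|c-c_l|<\delta\max(|c|,|c_l|)$, which implies $|c-c_l|<2\delta|c_k|$. This cannot happen on both loops.

So we can choose $s\in\{2\delta,8\delta\}$ such that both circles are good for
\[
c(t)=c_k+s|c_k|e^{it},\qquad t\in\R.
\]
Suppose, for a contradiction, that $v_{c(t)}(x)\ne0$ for all $t$.

\underline{Second step: the point $x$ determines one outer arc.}
Fix $t$ and write $v=v_{c(t)}$. By Lemma \ref{diff}(1), on each component of $Q\cap\{v\ne0\}$ the maximum of $|v|$ is attained on $\partial Q$. It is not attained on the inner circle, because that circle is good. Hence $x$, and each of the $2m$ inner arcs, can be joined to the outer circle by a path in $Q\cap\{v\ne0\}$.

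Lift to the strip $[\rho_l,\rho_k]\times\R$. The paths from the inner arcs, with all their lifts, form a periodic sequence of paths that cross the strip. Consecutive paths carry opposite signs and are disjoint. So they end on distinct outer arcs, in increasing order. There are $2m$ paths and $2m$ outer arcs in each period, so every outer arc is the end of one path.

Thus two outer arcs with the same sign are always separated by a crossing path with the opposite sign. It follows that a fixed lift $\tilde x$ of $x$ is joined within $\{v\ne0\}$ to exactly one outer arc of the strip.

\underline{Third step: winding.}
For $(t,\theta)\in\R^2$, let $\omega(t,\theta)$ be a continuous determination of the argument of
\[
\big(v_{c(t)}-i\,\partial_\theta v_{c(t)}\big)(\rho_k,\theta),
\]
which never vanishes. The zeros of $v_{c(t)}(\rho_k,\cdot)$ are the points where $\omega\in\frac\pi2+\pi\mathbb Z$, and $\omega$ crosses each such level upward as $\theta$ increases. Hence the outer arcs are exactly the sets
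\[
\{\theta:|\omega(t,\theta)-j\pi|<\pi/2\},\qquad j\in\mathbb Z.
\]
Let $j(t)$ be the label of the arc that is joined to $\tilde x$. A compact path in $\{v_{c(t)}\ne0\}$ remains in this set when $t$ changes slightly. So $j(t)$ is locally constant, hence constant.

On the other hand, at $\theta=0$ the function above equals $\rho_k^\gamma\big(-s|c_k|e^{it}+e(t)\big)$, with $|e(t)|\le2\eps_k|c_k|<s|c_k|$. It winds once around the origin, so $\omega(2\pi,\cdot)=\omega(0,\cdot)+2\pi$. Since $c(2\pi)=c(0)$, the same arc is joined to $\tilde x$ at both times, and $j(2\pi)=j(0)+2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}

\begin{proof}
Let $x_0=0$. By \eqref{stoilow}, $\Phi$ does not vanish in some punctured disc $B_R\setminus\{0\}$. We continue one of the two local functions $\pm w$ of Section \ref{sec:ucp} around the origin. This gives a signed solution $w$ on $X_R$ with $|w|=U$.

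We have $|\nabla w|^2=4|h\circ\chi|$, and $h$ has a zero of finite positive order at $\chi(0)$. After decreasing $R$, the distortion estimate in Proposition \ref{qr} gives \eqref{tame}.

By Lemma \ref{homog}, some blow-up has the form $r^\gamma\psi(\theta)$ with $\gamma>1$. By Lemma \ref{ode}(2), $\psi$ is a positive multiple of a translate of $\phi^\gamma$. Since $|\psi|$ is $2\pi$-periodic and $\Theta(\gamma)<\pi$, we must have $\Theta(\gamma)=2\pi/m$ for an integer $m\ge3$. So $\gamma=\gamma_m$, and this blow-up is $Y_b$ for some $b\ne0$.

The hypothesis of Lemma \ref{trap} therefore holds with $c_k=t_kb$, for some $t_k>0$. Let $\sigma(\delta)$ be the supremum of $\|\phi_c-\phi_b\|_\infty$ over $|c-b|\le8\delta|b|$. Then $\sigma(\delta)\to0$ as $\delta\to0$. For large $k$, the lemma gives
\begin{equation}\label{close}
\|r^{-\gamma}w(r,\cdot)-t_k\phi_b\|_\infty\le\sigma(\delta)\,t_k\qquad\text{for all }r<\rho_k .
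\end{equation}
Taking $r=\rho_l$ with $l>k$, we obtain
\[
|t_l-t_k|\,\|\phi_b\|_\infty\le\sigma(\delta)\,t_k+\eps_l|b|\,t_l .
\]
Since $\delta$ is arbitrary, $\log t_k$ is a Cauchy sequence. So $c_k\to c\ne0$, and \eqref{close} gives $w=Y_c+o(r^\gamma)$. This is the expansion in the theorem.

The functions $\rho^{-\gamma}w(\rho r,\theta)$ are multiples of the rescalings $w_\rho$, which are precompact in $C^1_{\rm loc}$ and have nonzero limits. Hence they converge to $Y_c$ in $C^1_{\rm loc}$. The zeros of $\phi_c$ are simple and $2\pi/m$ apart.

It follows that, near the origin, $Z\setminus\{0\}$ consists of $m$ curves $\theta=\theta_j(r)$. The angles $\theta_j(r)$ converge to the zeros of $\phi_c$, and
\[
r\theta_j'(r)=-\frac{r\,\partial_rw}{\partial_\theta w}\to0 .
\]
So these curves are $C^1$ up to the origin and meet there at equal angles. They consist of regular points, so each of them separates two different populations.
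\end{proof}

\section{Higher dimensions (Theorem \ref{thm:high})}\label{sec:high}

We measure growth with
\[
H(x,r)=\fint_{B_r(x)}U^2,\qquad \Nn(x,r)=\log_4\frac{H(x,r)}{H(x,r/2)}.
\]
Since $U^2$ is subharmonic, $\Nn\ge0$. If $\uu$ is homogeneous of degree $\gamma$ about $x$, then $\Nn(x,r)=\gamma$. Let $\mathcal F$ be the set of degrees of the nonzero homogeneous harmonic states in $\R^n$.

\subsection{Some lemmas}

\begin{lemma}\label{compact}
Let $\uu^k$ be segregated states in $B_1$ with $\Lambda_k/\lambda_k\to1$, $H_k(0,1)=1$ and $\Nn_k(0,1)\to a<\infty$. Along a subsequence, $\uu^k$ converges locally uniformly to a nonzero harmonic state $\uu$, and $\Nn_k(0,1/2)\to b\le a$. If $b=a$, then $\uu$ is homogeneous of degree $a$.
\end{lemma}

\begin{proof}
Compactness follows from subharmonicity and \eqref{lipest}. The limit satisfies $H(0,1/2)=4^{-a}$ and $H(0,1)\le1$. Hence $\Nn(0,1)\le a$ and $\Nn(0,1/2)=b$.

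With $h$ as in Proposition \ref{almgren}, we have
\[
H(0,r)=n\int_0^1h(rs)s^{n-1}\,ds,\qquad h(s/2)^2\le h(s)h(s/4).
\]
The Cauchy-Schwarz inequality gives $H(0,1/2)^2\le H(0,1)H(0,1/4)$, that is, $b\le\Nn(0,1)$. If equality holds, then $h(s/2)^2=h(s)h(s/4)$ for all $s\in(0,1)$. In that case $\log h$ is affine in $\log r$, and $\uu$ is homogeneous.
\end{proof}

In the next lemma, all balls that appear in $\Nn$ are contained in $\Omega$.

\begin{lemma}\label{near}
Each of the following statements holds if $\Lambda/\lambda$ is close enough to one, depending on $n$, $d$ and the parameters in that statement.
\begin{enumerate}
\item Let $L,\tau'>0$. If $\Nn(x,r)\le L$, then $\Nn(x,r/2)\le\Nn(x,r)+\tau'$.
\item Let $\gamma>0$ and $\gamma\notin\mathcal F$. If $\Nn(x,r)\le\gamma$, then $\Nn(x,r/2)\le\gamma$.
\item Let $L>0$ and $0<\rho<1$. There is $\tau=\tau(n,d,L,\rho)>0$ such that, for every ball $B_r(x_0)$, the set of points $x\in\Sigma\cap B_r(x_0)$ with
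\[
\Nn(x,8r)\le L\qquad\text{and}\qquad\Nn(x,4r)\ge\Nn(x,8r)-\tau
\]
lies within distance $\rho r$ of an affine subspace of dimension $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma \ref{compact} by contradiction. If (2) fails, the same lemma gives $\gamma\le b\le a\le\gamma$. The limit is then homogeneous of degree $\gamma$, contrary to $\gamma\notin\mathcal F$.

Suppose that (3) fails along a sequence with $\tau_k\to0$ and $\Lambda_k/\lambda_k\to1$. Normalize $B_r(x_0)=B_1$. We can pick $n$ points $x_k^1,\dots,x_k^n$ in the set, each at distance at least $\rho$ from the affine span of the previous ones.

Since $B_4(x_k^j)\subset B_8(x_k^l)$ and $\Nn_k(x_k^j,8)\le L$, the numbers $H_k(x_k^j,8)$ are all comparable. We multiply $\uu^k$ by a constant so that one of them equals one. By Lemma \ref{compact}, a subsequence converges in $B_7$ to a nonzero harmonic state $\uu$ that is homogeneous about $n$ affinely independent points $x^1,\dots,x^n$.

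Thus $\uu$ is an eigenfunction of each operator $E_j=(x-x^j)\cdot\nabla$, in the sense of distributions. The commutator $[E_1,E_j]=(x^j-x^1)\cdot\nabla$ therefore annihilates $\uu$. So $\uu$ depends on only one variable, and it vanishes at $x^1$.

On each side of the hyperplane through the points, $\uu$ is either zero or has a single nonzero component, which is linear. Since no $\hat u_i$ has a convex kink, the two sides carry different components with equal positive slopes. Hence $x^1$ is a regular point of $\uu$. This contradicts Remark \ref{closed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

\begin{proof}
(1) We use the covering by good and bad scales of Cheeger and Naber \cite{CN}. After localizing, it suffices to treat the points of $B_1$ for a state defined in $B_{10}$. Let $C_n$ be the dimensional constant in the covering below. Choose an integer $\ell$ so large that $\rho=2^{-\ell}$ satisfies $2C_n\le\rho^{-\eta}$. Put $L=(N+1)\ell/\eta$, take $\tau$ from Lemma \ref{near}(3), and put $\tau'=\eta\tau/\ell$. Let $\delta$ be so small that parts (1) and (3) of that lemma hold.

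Write $\Nn_j=\Nn(x,2^{3-j})$. Call the index $j$ \emph{bad} for $x$ if $\Nn_j>L$ or $\Nn_{j+1}<\Nn_j-\tau$.

Suppose that $U$ vanishes to order at most $N$ at $x\in\Sigma\cap B_1$. By subharmonicity, $H(x,r)\ge c_xr^{2N}$ along a sequence $r\to0$. Since $H$ is monotone in $r$, there are infinitely many integers $b$ for which
\[
\sum_{j<\ell b}\Nn_j=\log_4\frac{H(x,8)}{H(x,8\rho^b)}\le(N+1)\ell b .
\]
For such $b$, at most $\eta b$ indices $j<\ell b$ have $\Nn_j>L$.

The numbers $\min(\Nn_j,L)$ lie in $[0,L]$. They increase by at most $\tau'$ at each step, and they drop by more than $\tau$ at each of the remaining bad indices. So there are at most $(L+\tau'\ell b)/\tau$ of those indices, which is at most $2\eta b$ when $b$ is large.

Let $E_b$ be the set of points of $\Sigma\cap B_1$ for which at most $3\eta b$ of the indices $0,\ell,\dots,(b-1)\ell$ are bad. We have shown that $x\in E_b$ for infinitely many $b$.

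Split $E_b$ into at most $2^b$ parts, according to which of these indices are bad. We cover each part inductively. Its intersection with a ball of radius $\rho^j$ can always be covered by $C_n\rho^{-n}$ balls of radius $\rho^{j+1}$. If $j\ell$ is not bad, then $C_n\rho^{2-n}$ such balls suffice, by Lemma \ref{near}(3). Hence $E_b$ is covered by
\[
(2C_n)^b\rho^{-(n-2)b-6\eta b}\le\rho^{-(n-2+7\eta)b}
\]
balls of radius $\rho^b$. So $\limsup_bE_b$ has Hausdorff dimension at most $n-2+7\eta$. Replacing $\eta$ by $\eta/7$ proves (1).

(2) For $x\in B_1$, the mean value inequality gives $H(x,5/2)\ge c\sup_{B_1}U^2$. Hence $\Nn(x,5)\le L_0$, with $L_0=L_0(n,M)$.

If $d=2$ and the state is harmonic, then $u_1-u_2$ is a harmonic function, so $\mathcal F$ consists of integers. If $n=3$, then $\mathcal F$ has measure zero by Lemma \ref{sard}. In both cases we can choose $N>\max(L_0,1)$ with $N\notin\mathcal F$.

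For $\delta$ small, Lemma \ref{near}(2) gives $\Nn(x,5\cdot2^{-j})\le N$ for all $j\ge0$. Thus $H(x,5\cdot2^{-j})\ge4^{-Nj}H(x,5)$, and $U$ vanishes to order at most $N$ at every point of $Z\cap B_1$. Part (1) now gives the dimension bound.
\end{proof}

\appendix

\section{Second derivatives in the plane}

\begin{lemma}\label{w22}
Let $w$ be continuous in an open subset of $\R^2$, with $\Mm(w)\le0\le\Mp(w)$. Then $w\in W^{2,2}_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $\overline B$ be a closed disc in the domain and let $\delta>0$. Take $g\in C^\infty(\overline B)$ with $|g-w|\le\delta$, and put $\beta(t)=\max(-1,\min(1,t/\delta))$. For $\zeta\in W^{2,2}\cap W^{1,2}_0(B)$, the Miranda-Talenti inequality \cite{Tal} gives
\[
\big\|[D^2\zeta]\big\|_{L^2}\le\|\Delta\zeta\|_{L^2}.
\]
Since $\kappa<1$, the contraction principle shows that for each $f\in C(\overline B)$ the problem
\[
\Delta v=\kappa\,\beta(f-w)\,[D^2v],\qquad v-g\in W^{2,2}\cap W_0^{1,2}(B),
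\]
has a unique solution. This solution depends continuously on $f$ and is bounded in $W^{2,2}(B)$ independently of $f$. The space $W^{2,2}(B)$ embeds compactly in $C(\overline B)$. So Schauder's theorem gives a solution with $v=f$.

In the open set $\{v-w>\delta\}$ we have $\Mm(v)=0$ almost everywhere. By the Bony maximum principle, $v$ is a viscosity solution there, and hence a classical one. Thus $\Mm(w-v)\le0$ in this set, while $w-v=-\delta$ on its boundary. The minimum principle shows that the set is empty. The set $\{v-w<-\delta\}$ is empty for the same reason, so $|v-w|\le\delta$.

Finally, $|\Delta v|\le\kappa[D^2v]$. Applying the Miranda-Talenti inequality to cutoffs of $v$, and interpolating, we obtain $\|v\|_{W^{2,2}(B')}\le C\|v\|_{L^\infty(B)}$ on each smaller concentric disc $B'$. The constant does not depend on $\delta$. We conclude by letting $\delta\to0$.
\end{proof}

\section{Homogeneous solutions in the plane}\label{app:hom}

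These solutions are due to Leoni \cite{Leo}. We derive them in the form that we use.

\begin{lemma}\label{ode}
Let $\gamma>1$.
\begin{enumerate}
\item The function $\Theta$ is continuous and strictly decreasing on $[1,\infty)$, with $\Theta(1)=\pi$ and $\Theta(\infty)=0$.
\item Let $\psi\in C^1(\R)$ be $C^2$ off its zeros, with $(\psi,\psi')\ne(0,0)$ everywhere. Then $r^\gamma\psi(\theta)$ solves \eqref{twophase} off its zero set if and only if $\psi=a\phi^\gamma(\cdot-\theta_0)$ for some $a>0$ and $\theta_0$.
\item The argument of $\phi^\gamma-i(\phi^\gamma)'$ is strictly increasing in $\theta$, and it increases by $2\pi$ over the period $2\Theta(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|s|\le s_0$ we have $1+\kappa\cos s\ge1-\kappa^2$, so $P_\gamma(s)\ge\gamma(1-\kappa^2)>0$. The integrand in $\Theta$ decreases to zero as $\gamma\to\infty$. For $\gamma=1$ it is the derivative of $\arg(\kappa+e^{is})$, which increases from $-\pi/2$ to $\pi/2$ on $[-s_0,s_0]$. This proves (1).

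It also shows that, where $\psi>0$, we can write uniquely
\begin{equation}\label{polar}
\gamma\psi-i\psi'=A(\kappa+e^{is}),\qquad A>0,\quad|s|<s_0 .
\end{equation}
In the polar frame, the Hessian of $r^\gamma\psi$ is
\[
r^{\gamma-2}\begin{pmatrix}\gamma(\gamma-1)\psi&(\gamma-1)\psi'\\(\gamma-1)\psi'&\psi''+\gamma\psi\end{pmatrix}.
\]
The Pucci operator is strictly increasing in the last entry, so it vanishes for exactly one value of that entry. Direct substitution in $\tr M=\kappa[M]$ shows that this value is
\[
\psi''+\gamma\psi=(\gamma-1)A(\kappa-\cos s).
\]
Differentiating \eqref{polar}, we see that this equation is equivalent to
\[
s'=\frac{P_\gamma(s)}{1+\kappa\cos s},\qquad\frac{A'}A=-\frac{(\gamma-2)\kappa\sin s}{1+\kappa\cos s}.
\]
Hence $s$ runs from $-s_0$ to $s_0$ over an interval of length $\Theta(\gamma)$, and $A$ is a constant multiple of $P_\gamma(s)^{\gamma/2-1}$. This is \eqref{profile}, up to a positive factor and a translation.

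The same argument applies to $-\psi$ where $\psi<0$. Continuity of $\psi'$ at the zeros forces all the factors to be equal. This proves (2). Statement (3) follows from \eqref{polar}, because $s'>0$.
\end{proof}

\begin{remark}\label{rem:occur}
Let $w=r^{\gamma_m}\phi^{\gamma_m}(\theta)$. Assign the $m$ sectors of $\{w\ne0\}$ to the populations so that adjacent sectors receive different ones. Let $u_i=|w|$ on the sectors of population $i$, and $u_i=0$ elsewhere. This defines a segregated state.

Indeed, away from the origin $w$ is $C^{1,1}$, and $w$ and $-w$ are supersolutions of $\Mm$. Near each such point, $\hat u_i$ equals $w$, $-w$ or $\min(w,-w)$. At the origin $\hat u_i$ is differentiable. So adding a small linear function to a test function that touches strictly there moves the contact point away from the origin, and the inequality follows in the limit.
\end{remark}

\section{Degrees of homogeneous harmonic states in three dimensions}

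We use the observation of Taubes and Wu \cite{TW} that such homogeneous solutions are critical points of an eigenvalue with respect to the position of the branch points.

\begin{lemma}\label{sard}
If $n=3$, then $\mathcal F$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $\uu$ be a nonzero harmonic state in $\R^3$, homogeneous of degree $\gamma>0$. We first show that $P=\Sigma\cap S^2$ is finite. Suppose that distinct points $p_k\in P$ converge to $p$. Rescale about $p$ by $r_k=|p_k-p|$, and normalize so that $H(0,1)=1$. By Proposition \ref{almgren} and \eqref{lipest}, a subsequence converges to a nonzero homogeneous harmonic state. Euler's relation for $\uu$ shows that this limit is invariant in the direction $p$. By Theorem \ref{thm:ucp}, its singular set lies in the line $\R p$. But $(p_k-p)/r_k$ accumulates at a unit vector orthogonal to $p$, and this vector is singular by Remark \ref{closed}. So $P$ is finite.

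By Theorem \ref{thm:reg}, the local functions $\pm U$ and $\pm(u_i-u_j)$ define a smooth section $f$ of a real line bundle over $S^2\setminus P$ with structure group $\{\pm1\}$. Both $f$ and $\nabla f$ are bounded, and
\[
-\Delta_{S^2}f=\mu f,\qquad\mu=\gamma(\gamma+1).
\]

The configurations of finitely many distinct points in $S^2$ are covered by countably many coordinate patches $V$ with the following property. There are a configuration $P_0$ and a smooth family of diffeomorphisms $T_p$ of $S^2$, for $p\in V$, such that $T_p(P_0)=p$. Over $S^2\setminus P_0$ there are only finitely many line bundles as above. Fix $V$ and one such bundle.

Let $\mathcal H$ be the $H^1$ closure of the compactly supported smooth sections. It is a separable Hilbert space that embeds compactly in $L^2$. With $g$ the round metric and $g_p=T_p^*g$, the functional
\[
\mathcal Q(p,\varphi)=\frac{\int|\nabla\varphi|_{g_p}^2\,dv_{g_p}}{\int\varphi^2\,dv_{g_p}}
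\]
is smooth on $V\times\{\varphi\in\mathcal H:\|\varphi\|_{L^2}=1\}$.

For a suitable patch and bundle, a multiple of the pullback of $f$ gives a point of this manifold, since points have zero capacity. At this point $\mathcal Q=\mu$, and the point is critical. Indeed, the derivative in $\varphi$ vanishes by the eigenvalue equation. A derivative in $p$ is a multiple of $\int\langle T,\nabla\xi\rangle$, where $\xi$ is a smooth vector field on $S^2$ and
\[
T=2\,df\otimes df-(|\nabla f|^2-\mu f^2)\,g .
\]
This tensor is bounded and is divergence free off $P$. Cutting off near $P$ shows that the integral vanishes.

At any critical point, the second differential of $\mathcal Q$ is a compact perturbation of an isomorphism. By the Lyapunov-Schmidt reduction, all nearby critical points lie on a smooth finite-dimensional submanifold. Sard's theorem, applied on this submanifold, shows that their critical values form a null set. By separability, the critical values of $\mathcal Q$ form a null set. There are countably many patches and bundles, so the lemma follows.
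\end{proof}

\end{document}
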